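\documentclass[10pt,twocolumn,a4paper]{article}
\usepackage[top=2cm,bottom=2cm,left=1.5cm,right=1.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[numbers]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\COR}{COR}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\row}{\mathsf{r}}
\newcommand{\col}{\mathsf{c}}

\begin{document}
\title{\bf\Large Treewidth \& Extension Complexity\\ of Graph Decompositions by Lifted Multicuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how large a linear program must be in order to optimize over the decompositions or labelings of a given graph.
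We prove lower bounds that hold graph by graph and whose exponent is linear in the treewidth, with no logarithmic loss.
They show that the junction tree formulation is optimal, up to a polynomial, for edge labelings of every graph with at least three labels, and for node labelings of every graph of bounded degree with a sufficiently large constant number of labels.
They give the bound $2^{\Omega(\tw(G))}$ for multicuts lifted to a constant radius from any 3-connected graph $G$ of bounded degree, and they prove the treewidth conjecture of Aboulker et al.\ for all sufficiently high fixed powers of graphs of bounded degree.
\end{abstract}

\section{Introduction}

This article concerns the size of linear programs for decomposing a graph $G=(V,E)$, that is, for partitioning $V$ into sets that induce connected subgraphs.
Given a supergraph $G'=(V,E')$, a decomposition is encoded by the vector $x\in\{0,1\}^{E'}$ with $x_{vw}=1$ iff $v$ and $w$ lie in different parts.
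The convex hull of these vectors is the lifted multicut polytope $\Xi_{GG'}$ of Hor\v{n}\'akov\'a, Lange and Andres~\cite{hla}.
In image analysis, $G'$ is often the power $G^r$, which joins all nodes at distance at most $r$~\cite{keuper}.

Facets of such polytopes are studied in the hope of a tractable linear description.
If auxiliary variables are allowed, dynamic programming gives a general description: the junction tree formulation, whose size is exponential in the treewidth.
Hardness on complete graphs does not tell a practitioner whether this can be improved for the graph at hand.
Graph-by-graph lower bounds are usually obtained by routing a hard instance through the graph.
This loses at least a logarithmic factor in the exponent, because treewidth is a condition on cuts, whereas routing requires multicommodity flows.

We remove this loss by working with cuts alone.
We associate with $G$ a matrix that counts violated parity constraints, and we show that any nonnegative factorization of it induces metrics on $V$ that are nonnegative combinations of cuts of $G$.
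If the factorization is small, the edges of $G$ are short in these metrics.
An inequality on five nodes shows that typical pairs of nodes are far apart.
Hence $G$ has a sparse cut (Theorem~\ref{thm:rank}).
Three applications follow.

The first is to \emph{labelings} (Section~\ref{sec:labelings}).
For every graph and every $q\ge3$, we determine the extension complexity of labeling the edges with $q$ labels, with arbitrary costs at the nodes, up to an absolute constant in the exponent.
For labelings of the nodes with arbitrary costs on the edges, that is, for pairwise graphical models, we obtain $(|V|\,q^{\tw(G)})^{\Theta(1)}$ for every graph of degree at most a constant $\Delta$ and every $q\ge3^\Delta$.

The second is to \emph{multicuts} (Section~\ref{sec:multicuts}).
There is an absolute constant $r$ such that, for every $G$ of bounded degree, the multicut polytope and the correlation polytope of $G^r$ have extension complexity $2^{\Omega(\tw(G))}$.
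This proves the conjecture of Aboulker et al.~\cite{aboulker} for these graphs.

The third is to \emph{lifted multicuts} (Section~\ref{sec:lifted}).
For every 3-connected graph $G$ of bounded degree and a constant radius $r$, the polytope $\Xi_{GG^r}$ has extension complexity $2^{\Omega(\tw(G))}$.
As a function of the treewidth, this is best possible.
For expanders, it is exponential in the dimension of the polytope.

\subsection{Related Work}

The dimension and the facets of lifted multicut polytopes are studied in~\cite{hla,andres,naumann}.
The present bounds apply also to descriptions with auxiliary variables.

Extension complexity is related to nonnegative rank by Yannakakis~\cite{yannakakis}.
Bounds exponential in the number of nodes of a complete graph are due to Fiorini et al.~\cite{fiorini} for cuts and to Rothvo\ss~\cite{rothvoss} for matchings.
G\"o\"os, Jain and Watson~\cite{gjw} construct stable set polytopes of dimension $n$ and extension complexity $2^{\Omega(n/\log n)}$.
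Recent preprints give exponential bounds for semidefinite programs, for matchings~\cite{openai} and for constraint satisfaction problems~\cite{kothari}.

Upper bounds in terms of treewidth follow from the junction tree theorem~\cite{wainwright}.
Aboulker et al.~\cite{aboulker} conjecture that the correlation polytope of every $n$-node graph $G$ has extension complexity $2^{\Omega(\tw(G)+\log n)}$.
Using grid minors, they prove this for proper minor-closed classes, and they obtain a fractional power of the treewidth in the exponent in general.
Faenza, Mu\~noz and Pokutta~\cite{faenza} also study the limits of formulations based on treewidth.

The logarithmic loss incurred by routing is familiar from Marx~\cite{marx}, who asks whether it can be avoided in conditional bounds on running time.
For regular resolution refutations of parity constraints, it is avoided by de Colnet and Mengel~\cite{decolnet}.

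Parity (Tseitin) constraints composed with a gadget of constant size are analyzed through disjoint paths in~\cite{gp,gjw}.
Our matrix is that of~\cite{gjw} with a different gadget, and the comparison of entries with one, three and more violations comes from~\cite{rothvoss,gjw}.
The use of information and Hellinger distance follows~\cite{baryossef,braverman,braun}, and Poincar\'e inequalities appear in this setting in~\cite{andoni}.
The new steps are the averaging over the cycle space, which turns Hellinger distances into combinations of cuts, and the five-node inequality.

\section{Extended Formulations}\label{sec:ef}

Unless stated otherwise, graphs are finite, simple and connected, and have at least one edge.
Multigraphs may also have parallel edges.
We write $\Delta(G)$ for the maximum degree, $\delta_G(U)$ for the set of edges with exactly one end in $U$, and $+$ for the symmetric difference of sets.

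\begin{definition}
The \emph{extension complexity} $\xc(P)$ of a polytope $P$ is the least number of facets of a polytope of which $P$ is an affine image.
The \emph{nonnegative rank} $\rk_+M$ of a matrix $M$ is the least $N$ such that $M(x,y)=\sum_{i=1}^Nf_i(x)g_i(y)$ for nonnegative functions $f_i,g_i$.
\end{definition}

We write $P\preceq Q$ iff $P$ is an affine image of a face of $Q$.
This relation is transitive and implies $\xc(P)\le\xc(Q)$.
Moreover, $\xc(P)>\dim P$ if $\dim P\ge1$.

\begin{lemma}[\cite{yannakakis}]\label{lem:yannakakis}
For any polytope $P$ of positive dimension, any points $p_x\in P$ and any affine functions $\ell_y$ that are nonnegative on $P$, the matrix $(\ell_y(p_x))_{x,y}$ has nonnegative rank at most $\xc(P)$.
\end{lemma}

Treewidth enters our proofs only through the following condition on cuts.

\begin{definition}\label{def:h}
For any multigraph $G=(V,E)$, the \emph{expansion} $h(G)$ is the largest $h$ for which there is a probability measure $\mu$ on $V$ with $\mu(v)\le\frac1{20}$ for all $v\in V$ and
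\begin{equation}\label{eq:h}
\forall U\subseteq V:\ \ |\delta_G(U)|\ge h\min\{\mu(U),1-\mu(U)\}.
\end{equation}
If $|V|<20$, we put $h(G):=0$.
\end{definition}

For any graph $G$, let $\omega(G)$ be one plus the treewidth of the line graph of $G$.

\begin{lemma}\label{lem:width}
For any graph $G$, we have $\omega(G)\ge(\tw(G)+1)/2$.
If $\omega(G)\ge20\Delta(G)$, then $h(G)\ge\omega(G)$.
\end{lemma}

\section{Parity Matrices}\label{sec:parity}

Throughout this section, $G=(V,E)$ is a connected multigraph and $o\in V$ is a fixed node.
For $z\subseteq E$, let $\partial z$ be the set of nodes of odd degree in $(V,z)$.
The map $\partial$ is additive, and its image consists of all \emph{even} sets, that is, node sets of even size.
Its kernel is the \emph{cycle space}.

\begin{definition}
Let $X:=\{1,2,3\}$, and let $Y$ be the set of the six non-empty proper subsets of $X$.
For any $x\in X^E$ and any $y\in Y^E$, the nodes in
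\[
S(x,y):=\{o\}+\partial\{e\in E\mid x_e\in y_e\}
\]
are called \emph{violated}.
The \emph{parity matrix} of $G$ is
\[
P_G(x,y):=|S(x,y)|-1.
\]
\end{definition}

The number of violated nodes is odd, so $P_G$ is nonnegative.
All our lower bounds on extension complexity rest on the next theorem.

\begin{theorem}\label{thm:rank}
For any connected multigraph $G$ with $h(G)>0$,
\[
\ln\rk_+P_G\ \ge\ h(G)/2400.
\]
\end{theorem}

We prove Theorem~\ref{thm:rank} by averaging a factorization twice, first over small rectangles and then over the cycle space.
The construction is given in Def.~\ref{def:tiles} and~\ref{def:psi}, and its properties in Lemmata~\ref{lem:structure}--\ref{lem:five}.

\subsection{Metrics from Factorizations}

\begin{definition}\label{def:tiles}
The set $\Omega$ of \emph{tiles} consists of the following twelve subsets of $X\times Y$, for distinct $a,b\in X$ and for $y\in Y$:
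\begin{align*}
\row_{ab}&:=\{a\}\times\{y'\in Y\mid a\notin y',\ b\in y'\},\\
\col_y&:=(X\setminus y)\times\{y\}.
\end{align*}
The \emph{opposite} of $\row_{ab}$ is $\row_{ba}$, and that of $\col_y$ is $\col_{X\setminus y}$.
For any $m\in\Omega^E$ and any $z\subseteq E$, we obtain $zm\in\Omega^E$ by replacing $m_e$ with its opposite for all $e\in z$.
\end{definition}

Every tile has at most two elements, and each element $(x,y)$ satisfies $x\notin y$.
The second factor of the opposite tile consists of the complements of the sets in the second factor of the tile.

Now fix any functions $f_i\colon X^E\to\mathbb{R}_{\ge0}$ and $g_i\colon Y^E\to\mathbb{R}_{\ge0}$ for $i=1,\dots,N$.
For $m\in\Omega^E$, let $\alpha_i(m)$ be the mean of $f_i$ over the product of the first factors of the tiles $m_e$.
Let $\beta_i(m)$ be the mean of $g_i$ over the product of their second factors.
With $\gamma$ uniform in the cycle space, put
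\[
A_i(m):=\E_\gamma\,\alpha_i(\gamma m),\qquad B_i(m):=\E_\gamma\,\beta_i(\gamma m).
\]
These functions are \emph{invariant}: they do not change when an element of the cycle space is applied to $m$.
For any invariant function $F$ and any even set $R$, we can thus define $F(Rm):=F(zm)$, where $z$ is any edge set with $\partial z=R$.

\begin{definition}\label{def:psi}
For any odd $S\subseteq V$, let $\Psi_S\colon\Omega^E\to\mathbb{R}^N$ be the invariant function with
\[
\Psi_S(m)_i:=\sqrt{A_i(m)\,B_i((S+\{o\})m)}.
\]
For any even $R\subseteq V$ and $m$ uniform in $\Omega^E$, let
\[
D_S(R):=\E_m\|\Psi_S(m)-\Psi_S(Rm)\|^2.
\]
\end{definition}

\begin{lemma}\label{lem:structure}
For any odd $S\subseteq V$, the following hold:
\begin{enumerate}[(a),nosep]
\item For any $m$, there is a distribution on the pairs $(x,y)$ with $S(x,y)=S$, not depending on the functions $f_i,g_i$, such that $\Psi_S(m)_i^2=\E\,f_i(x)g_i(y)$ for all $i$.
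\item For any $m$, any $i$ and any even $R$,
\[
\Psi_S(m)_i\Psi_S(Rm)_i=\Psi_{S+R}(m)_i\Psi_{S+R}(Rm)_i.
\]
\item There are numbers $\lambda_U\ge0$ for $U\subseteq V$ such that, for any even $R$,
\[
D_S(R)=\sum_{U:\ |U\cap R|\text{ odd}}\lambda_U.
\]
\end{enumerate}
\end{lemma}

By (c), the map $(u,v)\mapsto D_S(\{u\}+\{v\})$ is a pseudo-metric on $V$ and a nonnegative combination of cuts.
Thus, \eqref{eq:h} turns a bound on the lengths of the edges into a bound on the distance of random nodes, without any routing.

\begin{lemma}\label{lem:short}
Let $S\subseteq V$ be odd, let $s>0$, and suppose $\sum_if_i(x)g_i(y)=s$ whenever $S(x,y)=S$.
Then
\begin{equation}\label{eq:edges}
\sum_{e\in E}D_S(\partial\{e\})\le240\,s\ln N.
\end{equation}
If $\mu$ satisfies \eqref{eq:h} with $h>0$, and $u,v$ are drawn independently from $\mu$, then
\begin{equation}\label{eq:pairs}
\E_{u,v}\,D_S(\{u\}+\{v\})\le480\,s\ln N/h.
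\end{equation}
\end{lemma}

\subsection{Five Nodes}

For a factorization of the parity matrix, the distances cannot all be small.

\begin{lemma}\label{lem:five}
If $\sum_if_i(x)g_i(y)=P_G(x,y)$ for all $x,y$, then, for any $T\subseteq V$ with $|T|=5$,
\[
\sum_{R\subseteq T,\ |R|=2}D_{T\setminus R}(R)\ge8.
\]
\end{lemma}

Theorem~\ref{thm:rank} follows by drawing the five nodes from $\mu$.

Lemma~\ref{lem:short} also bounds the communication needed to find a violated node.
For $n$-node expanders of bounded degree, the next theorem gives $\Omega(n)$, which is optimal.
The routing argument of~\cite{gp} gives $\Omega(n/\log n)$, for a different gadget of constant size.

\begin{theorem}\label{thm:communication}
Any public-coin protocol in which two players, holding $x$ and $y$, announce an element of $S(x,y)$ with probability at least $\frac23$ on every input communicates at least $h(G)/1200$ bits in the worst case.
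\end{theorem}

\section{Labelings}\label{sec:labelings}

Our first application concerns labelings of a graph with arbitrary local costs.

\begin{definition}
Let $G=(V,E)$ be a graph and let $q\ge2$.
The \emph{edge labeling polytope} $\cE_q(G)$ has one coordinate for each node $v$ and each labeling of the edges at $v$ with labels $1,\dots,q$.
Its vertices are the 01-vectors that indicate the restrictions of a labeling of $E$.

The \emph{marginal polytope} $\cM_q(G)$ has one coordinate for each labeling of a single node and for each labeling of the two ends of an edge.
Its vertices are the 01-vectors that indicate the restrictions of a labeling of $V$.
\end{definition}

\begin{lemma}\label{lem:labelings}
For any graph $G$ and any $p\ge3$,
\[
\ln\xc(\cE_p(G))\ge\lfloor\log_3p\rfloor\,h(G)/2400.
\]
Moreover, $\cE_p(G)\preceq\cM_q(G)$ for any $q\ge p^{\Delta(G)}$.
\end{lemma}

For edge labelings, this determines the extension complexity for all graphs, with no restriction on the degree.

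\begin{theorem}\label{thm:edge}
For any graph $G=(V,E)$ and any $q\ge3$,
\[
\max\{|E|,\,q^{\omega(G)/6000}\}\le\xc(\cE_q(G))\le|E|\,q^{\omega(G)}.
\]
\end{theorem}

\begin{theorem}\label{thm:node}
For any graph $G=(V,E)$, any $\Delta\ge\Delta(G)$, any $q\ge3^\Delta$ and $k:=\tw(G)+1$,
\[
\max\{|V|,\,q^{k/(24000\Delta)}\}\le\xc(\cM_q(G))\le|V|\,q^{k}.
\]
\end{theorem}

The upper bounds are the known sizes of junction tree formulations.
For example, with 27 labels, there is no family of cubic graphs on which a linear program for exact inference is superpolynomially smaller than the junction tree formulation.

\section{Multicuts}\label{sec:multicuts}

In our second application, the labels are simulated by edges of longer range.

\begin{definition}
For any graph $G=(V,E)$, the \emph{multicut polytope} is $\Xi_G:=\Xi_{GG}$.
The \emph{correlation polytope} $\COR(G)$, defined also for disconnected $G$, is the convex hull of the vectors $((b_v)_{v\in V},(b_ub_v)_{uv\in E})$ with $b\in\{0,1\}^V$.
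\end{definition}

Both polytopes project onto the corresponding polytopes of subgraphs.
For any graph $H$, we obtain $H\boxtimes K_t$ by replacing each node with a clique of $t$ nodes and each edge with a complete bipartite graph.

\begin{lemma}\label{lem:faces}
For any graph $H$ and any $t\ge2$,
\[
\cM_t(H)\preceq\COR(H\boxtimes K_t)\preceq\Xi_{H\boxtimes K_{t+2}}.
\]
\end{lemma}

We find such a product in $G^r$ by grouping nodes into cells.
The difficulty is that a larger cell can store more labels but can also have more neighbors.
We resolve this by reducing the degree to the absolute constant $d_0:=2^{14}+1$, using the method of Marcus, Spielman and Srivastava~\cite{mss} in the form given in~\cite{kls}.

\begin{lemma}\label{lem:sparse}
For any $D$, there is a $c>0$ such that, for any graph $Q$ with $\Delta(Q)\le D$, the graph $Q^2$ has a connected spanning subgraph $H$ with $\Delta(H)\le d_0$ and $|\delta_H(U)|\ge c\,|\delta_Q(U)|$ for all node sets $U$.
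\end{lemma}

\begin{definition}
A set $L$ of nodes of a graph $G$ is \emph{$\rho$-dense} iff every node of $G$ is within distance $\rho$ of $L$.
\end{definition}

\begin{lemma}\label{lem:cells}
For any graph $G$, any $\rho$-dense set $L$, any $t\ge1$ and $s:=(2\rho+1)t$, the nodes of $G$ can be partitioned into cells such that nodes in the same cell have distance at most $4s$ and, unless there is only one cell, each cell contains at least $t$ nodes of $L$.
\end{lemma}

\begin{lemma}\label{lem:product}
For any $\rho$, $t$ and $\Delta$, and for $r:=12(2\rho+1)t+2$, there is a $c>0$ with the following property.
For any graph $G$ with $\Delta(G)\le\Delta$ and $\tw(G)\ge1/c$, and any $\rho$-dense set $L$, the induced subgraph $G^r[L]$ contains $H\boxtimes K_t$ for some graph $H$ with $\Delta(H)\le d_0$ and $h(H)\ge c\tw(G)$.
\end{lemma}

\begin{theorem}\label{thm:multicut}
There is an absolute constant $r_0$ and, for any $\Delta$, a $c>0$ such that, for any graph $G$ with $\Delta(G)\le\Delta$ and any $r\ge r_0$, both $\Xi_{G^r}$ and $\COR(G^r)$ have extension complexity at least $2^{c\tw(G)}$.
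\end{theorem}

\begin{corollary}\label{cor:conjecture}
For any fixed $\Delta$ and $r\ge r_0$, and any $n$-node graph $G$ with $\Delta(G)\le\Delta$,
\[
\xc(\COR(G^r))=2^{\Theta(\tw(G^r)+\log n)}.
\]
\end{corollary}

\section{Lifted Multicuts}\label{sec:lifted}

In our last application, the parts of a decomposition must be connected in $G$ itself.
A lifted edge then relates its ends only if they are joined by a path of uncut edges.
We provide these paths by one large part that leaves out nodes everywhere in the graph.

\begin{lemma}\label{lem:core}
For any $\Delta$, there is a $\rho$ such that any 3-connected graph $G$ with $\Delta(G)\le\Delta$ has a $\rho$-dense stable set $L$ for which $G-L$ is connected.
\end{lemma}

\begin{theorem}\label{thm:lifted}
For any $\Delta$, there are $r\in\mathbb{N}$ and $c>0$ such that, for any 3-connected graph $G$ with $\Delta(G)\le\Delta$ and any supergraph $G'$ of $G^r$ on the same nodes,
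\[
\xc(\Xi_{GG'})\ge2^{c\tw(G)}.
\]
\end{theorem}

The polytope $\Xi_{GG'}$ has at most $2^{|E|}$ vertices, and its dimension is $|E'|$~\cite{hla}.
For 3-connected expanders of bounded degree and $G'=G^r$, the numbers $\tw(G)$, $|E|$ and $|E'|$ agree up to constant factors.
For these graphs, therefore, $\xc(\Xi_{GG'})=2^{\Theta(\tw(G))}=2^{\Theta(\dim\Xi_{GG'})}$.

\section{Conclusion}

Reading cuts of a graph off a nonnegative factorization has led to three results.
1.~For edge labelings of all graphs with at least three labels, and for node labelings of graphs of bounded degree with sufficiently many labels, the junction tree formulation is optimal up to a polynomial.
2.~For sufficiently high fixed powers of graphs of bounded degree, the multicut and correlation polytopes have extension complexity exponential in the treewidth.
3.~The same holds for multicuts lifted to a constant radius from any 3-connected graph of bounded degree.

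The constants, and the radii in particular, are large and have not been optimized.
For multicuts and lifted multicuts, we do not claim a matching upper bound for each graph.
Our results do not settle the conjecture of~\cite{aboulker} for all graphs, and they do not cover semidefinite programs.

\appendix
\section*{Appendix}

\section{Extended Formulations}

\paragraph{Proof of Lemma~\ref{lem:width}}
In a tree decomposition of the line graph, replace each edge of $G$ by its two ends.
As the edges at a node form a clique of the line graph, the result is a tree decomposition of $G$.
This gives the first assertion.

For the second, we adapt a standard argument~\cite{reed}.
By the duality theorem of~\cite{seymour}, the line graph has a \emph{bramble} of order $\omega(G)$.
This is a family of connected node sets of the line graph, any two of which intersect or are adjacent, whose smallest hitting set $W\subseteq E$ has size $\omega(G)$.
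Fix one end of each edge in $W$, and let $\mu$ be the distribution of that end of a uniformly random edge in $W$.
Then $\mu(v)\le\Delta(G)/\omega(G)\le\frac1{20}$.

Let $U\subseteq V$, and let $E(U)$ be the set of edges with both ends in $U$.
A member of the bramble that avoids $\delta_G(U)$ lies in $E(U)$ or in $E(V\setminus U)$.
These two sets are disjoint and non-adjacent in the line graph, so all such members lie in the same one, w.l.o.g.\ in $E(U)$.
Hence $\delta_G(U)\cup(W\cap E(U))$ is a hitting set, and
\[
|\delta_G(U)|\ge|W\setminus E(U)|\ge\omega(G)\,\mu(V\setminus U).
\]

\section{Parity Matrices}

\paragraph{Proof of Lemma~\ref{lem:structure}}
(a) Fix $z$ with $\partial z=S+\{o\}$, and draw $\gamma,\gamma'$ independently from the cycle space.
Draw $x$ uniformly from the first factors of $\gamma m$ and, independently, $y$ uniformly from the second factors of $(\gamma'+z)m$.
Then $\E f_i(x)g_i(y)=A_i(m)B_i(zm)$.
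By the observation after Def.~\ref{def:tiles}, $x_e\in y_e$ holds iff $e\in\gamma+\gamma'+z$.
Thus $S(x,y)=S$.

(b) With $S':=S+\{o\}$, both sides are the square root of
\[
A_i(m)\,A_i(Rm)\,B_i(S'm)\,B_i((S'+R)m).
\]

(c) Equip the space of invariant functions $F\colon\Omega^E\to\mathbb{R}^N$ with the inner product $\E_m\langle F(m),F'(m)\rangle$.
The group of even sets acts on this space by the commuting orthogonal involutions $F\mapsto F(R\,\cdot)$.
Every character of this group has the form $R\mapsto(-1)^{|U\cap R|}$ with $U\subseteq V\setminus\{o\}$.
Hence there is an orthogonal decomposition $\Psi_S=\sum_UF_U$ with $F_U(Rm)=(-1)^{|U\cap R|}F_U(m)$.
Put $\lambda_U:=4\,\E_m\|F_U(m)\|^2$ if $o\notin U$, and $\lambda_U:=0$ otherwise.

\paragraph{Proof of Lemma~\ref{lem:short}}
First, fix any $z\subseteq E$ with $\partial z=S+\{o\}$, and put $\Phi_z(m)_i:=\sqrt{\alpha_i(m)\beta_i(zm)}$.
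We show that
\begin{equation}\label{eq:fixedz}
\sum_{e\in E}\E_m\|\Phi_z(m)-\Phi_z(\{e\}m)\|^2\le240\,s\ln N.
\end{equation}

Draw $m$ uniformly.
Then, independently for each $e$, draw $\xi_e=(x_e,y_e)$ uniformly from the tile $m_e$.
Let $y^z$ arise from $y$ by complementing $y_e$ for all $e\in z$, so that $S(x,y^z)=S$.
Finally, draw an index $\tau$ that equals $i$ with probability $f_i(x)g_i(y^z)/s$.
Then $\Pr[\tau=i\mid m]=\Phi_z(m)_i^2/s$.
The $\xi_e$ are independent given $m$.
Therefore, with mutual information measured in nats,
\begin{equation}\label{eq:info}
\sum_{e\in E}I(\tau;\xi_e\mid m)\le I(\tau;\xi\mid m)\le\ln N.
\end{equation}

Fix $e$, and condition on all tiles other than $m_e$.
For a tile $\mathsf t$, let $\varphi(\mathsf t)\in\mathbb{R}^N$ be the entrywise square root of the distribution of $\tau$ given $m_e=\mathsf t$.
For $\zeta\in\mathsf t$, define $\varphi(\zeta)$ in the same way, given $m_e=\mathsf t$ and $\xi_e=\zeta$.
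This vector does not depend on $\mathsf t$.
Each pair $(\mathsf t,\zeta)$ with $\zeta\in\mathsf t$ has probability at least $\frac1{24}$.
The Kullback--Leibler divergence of distributions $p,p'$ is at least $\|\sqrt p-\sqrt{p'}\|^2$.
Hence, with the expectation taken over the other tiles,
\begin{equation}\label{eq:hellinger}
\E\sum_{\mathsf t\in\Omega}\sum_{\zeta\in\mathsf t}\|\varphi(\mathsf t)-\varphi(\zeta)\|^2\le24\,I(\tau;\xi_e\mid m).
\end{equation}
For $X=\{a,b,c\}$, consecutive tiles in the sequence
\[
\col_{\{b\}},\ \row_{ab},\ \row_{ac},\ \col_{\{c\}},\ \row_{bc}
\]
intersect, and $\row_{bc}$ intersects both $\row_{ba}$ and $\col_{\{a,c\}}$.
So in the incidence graph of tiles and their elements, each tile $\mathsf t$ is joined to its opposite $\mathsf t'$ by a path of length at most 10.
By the Cauchy--Schwarz inequality, $\|\varphi(\mathsf t)-\varphi(\mathsf t')\|^2$ is at most 10 times the double sum in \eqref{eq:hellinger}.
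Together with \eqref{eq:info}, this proves \eqref{eq:fixedz}.

Now let $z$ be uniform subject to $\partial z=S+\{o\}$, and let $\gamma$ be independent and uniform in the cycle space.
As $z+\gamma$ is distributed like $z$ and is independent of $\gamma$,
\[
\Psi_S(m)_i^2=\E_{z,\gamma}\,\Phi_z(\gamma m)_i^2.
\]
The triangle inequality in $L^2$ yields
\begin{multline*}
(\Psi_S(m)_i-\Psi_S(\{e\}m)_i)^2\\
\le\E_{z,\gamma}\,(\Phi_z(\gamma m)_i-\Phi_z(\{e\}\gamma m)_i)^2.
\end{multline*}
Sum over $i$ and $e$, and average over $m$.
As $\gamma m$ is uniform, \eqref{eq:fixedz} gives \eqref{eq:edges}.

Finally, by Lemma~\ref{lem:structure}(c) and \eqref{eq:h},
\begin{align*}
\E_{u,v}D_S(\{u\}+\{v\})&=\sum_U2\lambda_U\,\mu(U)(1-\mu(U))\\
&\le\frac2h\sum_U\lambda_U|\delta_G(U)|\\
&=\frac2h\sum_{e\in E}D_S(\partial\{e\}).
\end{align*}
This proves \eqref{eq:pairs}.

\paragraph{Proof of Lemma~\ref{lem:five}}
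By Lemma~\ref{lem:structure}(a), $\|\Psi_S(m)\|^2=|S|-1$ for all odd $S$ and all $m$.
In particular, $\Psi_S=0$ if $|S|=1$.
Let $\mathcal R$ be the group of the 16 even subsets of $T$.
By Lemma~\ref{lem:structure}(b), any $R\in\mathcal R$ with $|R|=4$ satisfies, for all $m$ and $i$,
\begin{equation}\label{eq:four}
\Psi_T(m)_i\,\Psi_T(Rm)_i=0.
\end{equation}
Likewise, any $R\in\mathcal R$ with $|R|=2$ satisfies
\begin{equation}\label{eq:two}
\E_m\langle\Psi_T(m),\Psi_T(Rm)\rangle=2-\tfrac12D_{T\setminus R}(R).
\end{equation}

Fix $m$ and $i$, and consider the sets $R\in\mathcal R$ with $\Psi_T(Rm)_i>0$.
By \eqref{eq:four}, any two of them differ in exactly two elements.
Such a family has at most five members.
Indeed, after adding one member to all of them, it consists of $\emptyset$ and of pairwise intersecting 2-subsets of $T$, and these form a star or a triangle.
The Cauchy--Schwarz inequality, applied in each coordinate $i$, thus gives
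\[
\Big\|\sum_{R\in\mathcal R}\Psi_T(Rm)\Big\|^2\le5\sum_{R\in\mathcal R}\|\Psi_T(Rm)\|^2=320.
\]
Let $\Sigma$ be the sum in the statement.
By \eqref{eq:four} and \eqref{eq:two}, the mean over $m$ of the left-hand side is
\[
16\sum_{R\in\mathcal R}\E_m\langle\Psi_T(m),\Psi_T(Rm)\rangle=16\,(4+20-\Sigma/2).
\]
Hence $\Sigma\ge8$.

\paragraph{Proof of Theorem~\ref{thm:rank}}
Take a nonnegative factorization of $P_G$ with $N$ terms and a measure $\mu$ that attains $h=h(G)$.
Draw $t_1,\dots,t_5$ independently from $\mu$.
They are distinct with probability at least $1-\frac{10}{20}=\frac12$.
Let $Z:=D_{\{t_1,t_2,t_3\}}(\{t_4,t_5\})$ if they are distinct, and $Z:=0$ otherwise.
By Lemma~\ref{lem:five} and symmetry, $\E Z\ge\frac12\cdot\frac8{10}$.
On the other hand, for any fixed distinct $t_1,t_2,t_3$, Lemma~\ref{lem:short} applies with $s=2$.
Thus $\E Z\le960\ln N/h$, and $\ln N\ge h/2400$.

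\paragraph{Proof of Theorem~\ref{thm:communication}}
Let $h=h(G)>0$, and let the protocol use $C$ bits.
For fixed coins, it partitions the inputs into $N\le2^C$ rectangles with indicator functions $f_i(x)g_i(y)$.
Hence Lemma~\ref{lem:short} applies with $s=1$.
Put $p_S(i):=\E_m\Psi_S(m)_i^2$.
By Lemma~\ref{lem:structure}(a), this is the distribution of the rectangle of a random input with $S(x,y)=S$ that is independent of the coins.

By Lemma~\ref{lem:structure}(b) and the Cauchy--Schwarz inequality, both $p_S(i)$ and $p_{S+R}(i)$ are at least $\E_m\Psi_S(m)_i\Psi_S(Rm)_i$.
So their total variation distance is at most $D_S(R)/2$.
For distinct $u,v,w$, a comparison with $p_{\{u,v,w\}}$ bounds the distance of $p_{\{u\}}$ and $p_{\{v\}}$ by
\[
\tfrac12D_{\{u\}}(\{v,w\})+\tfrac12D_{\{v\}}(\{u,w\}).
\]
By correctness of the protocol, the mean of this distance over the coins is at least $\frac13$.
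Three independent samples from $\mu$ are distinct with probability at least $\frac{17}{20}$.
By \eqref{eq:pairs}, $\frac{17}{60}\le480\,C\ln2/h$, so $C\ge h/1200$.

\section{Labelings}

\paragraph{Proof of Lemma~\ref{lem:labelings}}
For the first assertion, we may assume $h(G)>0$.
Let $\kappa:=\lfloor\log_3p\rfloor$, and let $H$ be the multigraph with $\kappa$ parallel copies of each edge of $G$.
Then $h(H)=\kappa\,h(G)$.
Fix a surjection from $\{1,\dots,p\}$ to $X^\kappa$.
It maps the edge labelings of $G$ onto the row indices $x$ of $P_H$.
For any column index $y$, whether $v\in S(x,y)$ depends only on the labels of the edges at $v$.
So $P_H(x,y)$ is an affine function of the corresponding vertex of $\cE_p(G)$, and it is nonnegative at all vertices.
Now apply Lemma~\ref{lem:yannakakis} and Theorem~\ref{thm:rank}.

For the second assertion, identify at each node $v$ some of the $q$ labels with the labelings of the edges at $v$.
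Set to zero the coordinates of unused labels, and those of pairs of labels that disagree on their common edge.
This defines a face of $\cM_q(G)$ whose projection to the remaining node coordinates is $\cE_p(G)$.

\paragraph{Proof of Theorem~\ref{thm:edge}}
The polytope projects onto a product of $|E|$ simplices of dimension $q-1$, so $\xc(\cE_q(G))\ge|E|$.
It also projects onto a simplex with $q^{\Delta(G)}$ vertices.
This proves the lower bound if $\omega(G)<20\Delta(G)$.
Otherwise, use Lemmata~\ref{lem:width} and~\ref{lem:labelings}, together with $\lfloor\log_3q\rfloor\ge\frac12\log_3q$ and $4800\ln3<6000$.

For the upper bound, take a tree decomposition of the line graph with at most $|E|$ bags, each of size at most $\omega(G)$.
The edges at any node lie in a common bag.
Introduce a nonnegative variable for each labeling of each bag.
Require by linear equations that these variables form distributions that agree on the intersections of adjacent bags.
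Such distributions are the marginals of one distribution on labelings of $E$, obtained by sampling along the tree.
Hence this polytope projects onto $\cE_q(G)$.

\paragraph{Proof of Theorem~\ref{thm:node}}
The upper bound and the bound $|V|$ follow in the same way, from a tree decomposition of $G$ and from the dimension.
Let $p:=\lfloor q^{1/\Delta}\rfloor\ge3$, so that $p\ge q^{1/(2\Delta)}$.
By Lemma~\ref{lem:labelings}, Theorem~\ref{thm:edge} and Lemma~\ref{lem:width},
\[
\xc(\cM_q(G))\ge p^{\omega(G)/6000}\ge q^{k/(24000\Delta)}.
\]

\section{Multicuts}

\paragraph{Proof of Lemma~\ref{lem:faces}}
Denote the copies of a node $v$ by $v_1,\dots,v_t$.
On 01-vectors, $(b_{v_1}+\dots+b_{v_t}-1)^2$ is a nonnegative affine function of the coordinates of $\COR(H\boxtimes K_t)$.
The face on which these functions vanish for all $v$ projects onto $\cM_t(H)$.

Denote the two additional copies in $H\boxtimes K_{t+2}$ by $v_+$ and $v_-$.
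Consider the face of the multicut polytope on which $x_{u_+v_+}=x_{u_-v_-}=0$ for all edges $uv$ of $H$, on which $x_{v_+v_-}=1$ for all $v$, and on which all the valid inequalities
\[
x_{v_iv_+}+x_{v_iv_-}\ge x_{v_+v_-}
\]
are tight.
As $H$ is connected, its vertices are the decompositions into two parts, one containing all $v_+$ and the other all $v_-$, with the nodes $v_i$ assigned arbitrarily.
Put $b_{v_i}:=x_{v_iv_-}$.
Then $2b_ab_{a'}=b_a+b_{a'}-x_{aa'}$ for every edge $aa'$ of $H\boxtimes K_t$.
So the face maps affinely onto $\COR(H\boxtimes K_t)$.

\paragraph{Proof of Lemma~\ref{lem:sparse}}
We use the following theorem of~\cite{kls}.
For any finite family of vectors $u_e$, there are signs $\sigma_e\in\{-1,1\}$ such that, in the operator norm,
\begin{equation}\label{eq:kls}
\Big\|\sum_e\sigma_eu_eu_e^\top\Big\|\le4\,\Big\|\sum_e(u_eu_e^\top)^2\Big\|^{1/2}.
\end{equation}

Suppose a graph has an orientation with out-degrees at most $d$, where $d\ge2^{13}$.
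We show that it has a spanning subgraph that retains at least $\frac38$ of every cut and has an orientation with out-degrees at most $\frac34d$.

Write the Laplacian as $\Lambda=\sum_ea_ea_e^\top$, with $a_e$ the signed incidence vector of $e$.
Put $w_e:=\Lambda^{-1/2}a_e$, using the pseudo-inverse, so that $\sum_ew_ew_e^\top\le I$.
Let $\eta:=2^{-10}$.
Call $e$ \emph{heavy} if $\|w_e\|^2>\eta$, and \emph{light} otherwise.

For any node set $U$, the matrix $\sum_{e\subseteq U}w_ew_e^\top$ has norm at most 1 and rank at most $|U|$, hence trace at most $|U|$.
So $U$ spans at most $2^{10}|U|$ heavy edges.
By Hall's theorem, the heavy edges can be reoriented with out-degrees at most $2^{10}$.

For a light edge $e$ with tail $v$, let $u_e$ be the concatenation of $w_e$ and $d^{-1/2}\mathbf 1_v$.
Then $\|u_e\|^2\le2\eta$.
Both diagonal blocks of $\sum_eu_eu_e^\top$ are at most $I$, so this matrix is at most $2I$.
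The right-hand side of \eqref{eq:kls} is therefore at most $4\sqrt{4\eta}=\frac14$.
Consequently, for the light edges of either sign, both diagonal blocks of the sum of $u_eu_e^\top$ are at most $(\frac12+\frac18)I$.
Delete the light edges of sign $-1$.
By the first block, their Laplacian is at most $\frac58\Lambda$, so every cut retains at least $\frac38$ of its edges.
By the second block, the remaining out-degrees are at most $\frac58d+2^{10}\le\frac34d$.

Starting with $d=D$ and iterating, we obtain a spanning subgraph $Q'$ of $Q$ with out-degrees at most $2^{13}$ that retains a fraction $c'(D)>0$ of every cut.
For each node $v$, take a path in $Q^2$ that starts at $v$ and whose other nodes are the in-neighbors of $v$ in $Q'$.
Let $H$ be the union of these paths.
Each node lies on at most $2^{13}$ paths besides its own, so $\Delta(H)\le d_0$.
If an edge of $Q'$ with head $v$ crosses a cut, then so does an edge of the path of $v$.
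Each node is the head of at most $D$ edges, and each edge of $H$ lies on at most $2^{13}+1$ paths.
Hence $|\delta_H(U)|\ge|\delta_{Q'}(U)|/(D(2^{13}+1))$.
In particular, $H$ is connected.

\paragraph{Proof of Lemma~\ref{lem:cells}}
Choose a maximal set of centers at pairwise distance greater than $2s$, and assign each node to a nearest center.
Each cell lies within distance $2s$ of its center and contains all nodes within distance $s$ of it.
If there is another center, consider the nodes at distance $j(2\rho+1)$, for $0\le j<t$, on a shortest path to it.
Each has a node of $L$ within distance $\rho$.
These $t$ nodes of $L$ are distinct and lie in the cell.

\paragraph{Proof of Lemma~\ref{lem:product}}
We may assume $\Delta\ge2$.
The cells of Lemma~\ref{lem:cells} have size at most $b:=\Delta^{4s+1}$.
Let $Q$ be the graph on the cells in which two cells are adjacent iff an edge of $G$ joins them.
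Then $\Delta(Q)\le\Delta b$.
Expanding the cells in a tree decomposition of $Q$ shows $\tw(G)\le b(\tw(Q)+1)$.
If $\tw(G)\ge40\Delta b^2$, there is more than one cell, and Lemma~\ref{lem:width} gives
\[
h(Q)\ge\omega(Q)\ge\tw(G)/(2b).
\]
Let $H$ be obtained from $Q$ by Lemma~\ref{lem:sparse}.
Using the same measure in \eqref{eq:h}, we get $h(H)\ge c\tw(G)$ for some $c>0$ that depends only on $\rho,t,\Delta$.
We may assume $1/c\ge40\Delta b^2$.
Choose $t$ nodes of $L$ in each cell.
Nodes in cells that are equal or adjacent in $H$ have distance at most $3\cdot4s+2=r$ in $G$.
Thus $G^r[L]$ contains $H\boxtimes K_t$.

\paragraph{Proof of Theorem~\ref{thm:multicut}}
Let $t:=3^{d_0}$ and $r_0:=12(t+2)+2$.
If $\tw(G)$ is below a threshold depending on $\Delta$, the assertion holds for small $c$, because both extension complexities are at least 2.
Otherwise, apply Lemma~\ref{lem:product} with $L=V$, $\rho=0$ and $t+2$ in place of $t$.
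It gives $H\boxtimes K_{t+2}\subseteq G^r$ with $\Delta(H)\le d_0$ and $h(H)\ge c'\tw(G)$.
By Lemmata~\ref{lem:labelings} and~\ref{lem:faces},
\begin{equation}\label{eq:chain}
\cE_3(H)\preceq\cM_t(H)\preceq\COR(H\boxtimes K_t).
\end{equation}
Moreover, $\COR(H\boxtimes K_t)\preceq\COR(G^r)$ and $\COR(H\boxtimes K_t)\preceq\Xi_{H\boxtimes K_{t+2}}\preceq\Xi_{G^r}$.
Finally, $\ln\xc(\cE_3(H))\ge c'\tw(G)/2400$ by Lemma~\ref{lem:labelings}.

\paragraph{Proof of Corollary~\ref{cor:conjecture}}
Adding to each bag of a tree decomposition of $G$ all nodes within distance $r$ of it gives a tree decomposition of $G^r$.
So $\tw(G^r)=O(\tw(G))$ for fixed $\Delta$ and $r$.
The lower bound is now the geometric mean of the bound in Theorem~\ref{thm:multicut} and the bound $n$ given by the dimension.
The upper bound is that of the junction tree formulation~\cite[Theorem~1]{aboulker}.

\section{Lifted Multicuts}

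\paragraph{Proof of Lemma~\ref{lem:core}}
First, we show that $G-Z$ has at most $6\Delta|Z|$ cut nodes, for any $Z\subseteq V$.
This is clear for $Z=\emptyset$.
Otherwise, consider the forest of blocks and cut nodes of $G-Z$.
For each of the at most $\Delta|Z|$ neighbors of $Z$ in $G-Z$, mark it if it is a cut node, and mark its unique block if not.
Every leaf of the forest is marked, as $G$ has no cut node.
So there are at most $\Delta|Z|$ forest nodes of degree at least three; mark these as well.
Apart from isolated blocks, the unmarked forest nodes have degree two and form at most $2\Delta|Z|$ paths.
No such path contains three consecutive cut nodes $a,b,c$, because $\{a,c\}$ would then separate $b$ from $Z$ in $G$.
Hence there are at most $2\Delta|Z|+4\Delta|Z|$ cut nodes.

Let $I$ be a maximal stable set, which is 1-dense.
Apply Lemma~\ref{lem:cells} to $I$ with $t:=12\Delta+2$ and $s=3t$, and put $\rho:=4s$.
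If there is only one cell, any single node can serve as $L$.
Otherwise, fix a \emph{group} of $t$ nodes of $I$ in each cell.
Call a set $M$ \emph{admissible} if it consists of at most one node from each group and $G-M$ is connected.
It suffices to find an admissible set that meets all groups.
We use an alternating argument in the manner of Haxell~\cite{haxell}.

For $Z\subseteq I$, let $\Pi(Z)$ be the finest partition of $V\setminus I$ in which, for every $u\in I\setminus Z$, the neighborhood $N(u)$ lies in one class.
Its classes correspond to the connected components of $G-Z$.
Call $u\in I\setminus Z$ \emph{$Z$-free} if it is not a cut node of $G-Z$.
Equivalently, $N(u)$ lies in one class of $\Pi(Z\cup\{u\})$; equivalently, $\Pi(Z\cup\{u\})=\Pi(Z)$.
A $Z$-free node is $Z'$-free for all $Z'\subseteq Z$.

Assume that an admissible set of maximum size misses a group $\Gamma$.
A \emph{chain} consists of an admissible set $M$ of maximum size that misses $\Gamma$, distinct nodes $u_1,\dots,u_l\notin M$ with $l\ge1$, and distinct nodes $w_1,\dots,w_{l-1}\in M$, subject to the following conditions, in which $U_i:=\{u_1,\dots,u_i\}$ and $W_i:=\{w_1,\dots,w_i\}$:
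\begin{enumerate}[(i),nosep]
\item Each $u_i$ is $(U_{i-1}\cup W_{i-1})$-free and lies in $\Gamma$ or in the group of some $w_j$ with $j<i$.
\item Each $N(w_i)$ meets at least two classes of $\Pi(M\cup U_i)$.
\end{enumerate}
Chains with $l=1$ exist.
Among all chains, choose one for which the sequence
\[
\big(|\Pi(M\cup U_1)|,\dots,|\Pi(M\cup U_l)|,\infty\big)
\]
is lexicographically smallest.
We distinguish two cases.

Suppose $u_l$ is not $(M\cup U_{l-1})$-free.
Then $N(u_l)$ meets two classes of $\Pi(M\cup U_l)$, whereas by (i) it lies in one class of $\Pi(W_{l-1}\cup U_l)$.
So there is a $w_l\in M\setminus W_{l-1}$ whose neighborhood meets two classes of $\Pi(M\cup U_l)$.
The group $\Gamma$ and the groups of $w_1,\dots,w_l$ contain $t(l+1)$ nodes.
At most $2l$ of these are in $M\cup U_l$, and at most $12\Delta l$ are cut nodes of $G-(U_l\cup W_l)$.
Hence one of them can serve as $u_{l+1}$.
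The longer chain has a smaller sequence, a contradiction.

Suppose $u_l$ is $(M\cup U_{l-1})$-free.
Then $u_l\notin\Gamma$, as otherwise $M\cup\{u_l\}$ would be admissible.
So $u_l$ is in the group of some $w_j$ with $j<l$.
Put $M':=(M\setminus\{w_j\})\cup\{u_l\}$.
For $0\le i<l$,
\[
\Pi(M'\cup U_i)=\Pi((M\setminus\{w_j\})\cup U_i).
\]
This partition is equal to or coarser than $\Pi(M\cup U_i)$.
The case $i=0$ shows that $M'$ is admissible.
For $i=j$, the partition is strictly coarser, by (ii).
Let $i\le j$ be the least index for which it is strictly coarser; then $i\ge1$.
Now $M'$, together with $u_1,\dots,u_i$ and $w_1,\dots,w_{i-1}$, is a chain with a smaller sequence, again a contradiction.

\paragraph{Proof of Theorem~\ref{thm:lifted}}
Take $\rho$ and $L$ from Lemma~\ref{lem:core}.
Consider the face of $\Xi_{GG'}$ on which $x_e=0$ for all edges $e$ of $G-L$.
At any vertex of this face, $V\setminus L$ lies in one part.
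As $L$ is stable, each $u\in L$ either belongs to this part or forms a part by itself, and all $2^{|L|}$ combinations occur.
Put $b_u:=1-x_{uu'}$ for a fixed neighbor $u'$ of $u$ in $G$.
Then $1-x_{uv}=b_ub_v$ for every edge $uv$ of $G^r[L]$.
Thus $\COR(G^r[L])\preceq\Xi_{GG'}$.

Let $r$ be given by Lemma~\ref{lem:product} for this $\rho$ and $t:=3^{d_0}$.
As in the proof of Theorem~\ref{thm:multicut}, we may assume that $\tw(G)$ is large.
Then $G^r[L]$ contains $H\boxtimes K_t$ with $\Delta(H)\le d_0$ and $h(H)\ge c'\tw(G)$, where $c'>0$ depends only on $\Delta$.
By \eqref{eq:chain}, $\cE_3(H)\preceq\Xi_{GG'}$.
By Lemma~\ref{lem:labelings},
\[
\ln\xc(\Xi_{GG'})\ge c'\tw(G)/2400.
\]

\end{document}
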